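\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\conj}{conj}

\begin{document}
\title{Harnack varieties in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
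We construct counterparts of simple Harnack curves in every dimension $n$. They are symmetric powers of $M$-curves, mapped to $(\C^*)^{2n}$. Among symmetric powers of real curves they are characterised by the position of their punctures, by having a $2^n$-to-$1$ amoeba map, and by the volume of their amoeba. Their logarithmic Gau{\ss} map is totally real. They give multiHarnack varieties of degree $d^n$ in $\CP^{2n}$ for all $n$ and $d$. In contrast, for $n\ge2$ we show that a torically non-singular multiHarnack complete intersection in $\CP^{2n}$ is linear.
\end{abstract}

\section{Introduction}

Simple Harnack curves \cite{Mik00} are extremal in several ways at once. Their amoeba map is at most $2$-to-$1$, their amoeba has maximal area \cite{MR01}, and their logarithmic Gau{\ss} map is totally real \cite{PR11}. Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} proved that hyperplanes are the only torically maximal hypersurfaces of higher dimension. They suggested allowing singularities or higher codimension, where the only examples they knew were products. Mikhalkin \cite{Mik14} proposed a generalisation to half-dimensional varieties, and asked whether it has examples of higher degree than linear spaces. In this paper we show that all three extremal properties survive in half dimension, and we prove that the varieties concerned cannot be torically non-singular projective complete intersections unless they are linear.

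\medskip

Let $T=(\C^*)^{2n}$. We write $\vol$ for the Euclidean volume of $\R^{2n}$ and $\Vol=(2n)!\vol$ for the lattice volume. As in \cite{BMRS}, a real map is \emph{totally real} if its fibres over real points consist of real points. It is \emph{almost totally real} if this holds away from a subset of positive codimension in the real part of the target.

Let $V\subset T$ be irreducible of dimension $n$, with amoeba $\cA=\Log(V)$ and conjugate variety $V'$. Consider
$$\delta_V:V\times V'\to T,\qquad (x,y)\mapsto x/y,$$
and denote its degree by $\alpha(V)$. This map is real for the involutions $(x,y)\mapsto(\bar y,\bar x)$ and $\theta\mapsto1/\bar\theta$, and its real part is $x\mapsto e^{2i\Arg x}$. The Jacobians of $\Log$ and $\Arg$ agree on $V$ \cite{Mik14}. Hence
\begin{equation}\label{eq:multi}
\int_V|\Log^*\vol|\le\pi^{2n}\alpha(V),
\end{equation}
with equality if and only if $\delta_V$ is almost totally real. In that case $V$ is called \emph{multiHarnack} \cite[Definition 3.2]{Mik14}.

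Let $C$ be an irreducible non-singular projective real curve of genus $g$. Let $\varphi=(z_1,\dots,z_{2n})$ be real rational functions on $C$, multiplicatively independent modulo constants. Their zeros and poles are the \emph{punctures}, and $C^\circ$ is the complement of the punctures. The vectors $v_a=(\ord_az_j)_j\in\Z^{2n}$ of the punctures $a$ span $\R^{2n}$ and have sum zero. Define
$$\varphi_n:\Sym^nC^\circ\to T,\qquad p_1+\dots+p_n\mapsto\varphi(p_1)\cdots\varphi(p_n),$$
and let $V$ be the closure of its image. Put $\Sigma=C^\circ/\conj$. The map $\Log\circ\varphi_n$ factors through the generically $2^n$-to-$1$ map $\Sym^nC^\circ\to\Sym^n\Sigma$, and so induces
$$L:\Sym^n\Sigma\to\R^{2n}.$$
We also put $\delta(D,D')=\varphi_n(D)/\varphi_n(D')$. The real points of the source of $\delta$ are the pairs $(D,\bar D)$.

\begin{defi}
We say that $\varphi$ is \emph{convex}, and that $V$ is a \emph{Harnack variety}, if
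\begin{itemize}
\item $C$ is an $M$-curve;
\item all punctures lie on one component $O$ of $\R C$, say in the cyclic order $a_1,\dots,a_N$;
\item for every $u\in\R^{2n}$, the sequence $\langle u,v_{a_1}\rangle,\dots,\langle u,v_{a_N}\rangle$ changes sign at most $2n$ times, zeros being discarded.
\end{itemize}
We then denote by $\Delta$ the convex hull of the points $P_k=v_{a_1}+\dots+v_{a_k}$.
\end{defi}

Since $2n$ is even, it does not matter whether sign changes are counted linearly or cyclically. When the $P_k$ are in general position, $\Delta$ is a cyclic polytope. For $n=1$ we recover the possibly singular simple Harnack curves, and $\Delta$ is the Newton polygon rotated by a right angle. Our first result extends to every dimension the characterisations of these curves given in \cite{MR01}.

\begin{thm}\label{thm:char}
For any $C$ and $\varphi$ as above, $\vol(\cA)\le2^{-n}\pi^{2n}\deg\delta$, and the following are equivalent:
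\begin{enumerate}[\rm(i)]
\item $\varphi$ is convex;
\item $L$ is injective;
\item $\delta$ is almost totally real;
\item $\vol(\cA)=2^{-n}\pi^{2n}\deg\delta$.
\end{enumerate}
\end{thm}

The \emph{logarithmic Gau{\ss} map} $\gamma$ sends $D\in\Sym^nC^\circ$ to the image of $d_D\log\varphi_n$ in $\C^{2n}$. Its equidimensional version $\tau$ sends a tangent direction of $\Sym^nC^\circ$ to its image in $\CP^{2n-1}$. For $n=1$, both are equivalent to the usual logarithmic Gau{\ss} map.

\begin{thm}\label{thm:prop}
Let $\varphi$ be convex.
\begin{enumerate}[\rm(a)]
\item The map $\varphi_n$ is an immersion. The map $\gamma$ to the Grassmannian $Gr(n,2n)$ is totally real, and $\tau$ is dominant and almost totally real. The variety $V$ is not a product of subvarieties of complementary subtori.
\item The map $\varphi_n$ is birational onto $V$, and $V$ is multiHarnack. If $\varphi_n$ is proper, then $\cA$ is homeomorphic to $\Sym^n\Sigma$, whose topology depends only on $n$, $g$ and $N$.
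\item One has
$$\alpha(V)=\Vol(\Delta),\qquad \vol(\cA)=\frac{\pi^{2n}}{2^n}\Vol(\Delta).$$
\end{enumerate}
\end{thm}

Harnack varieties are abundant. In particular, Problem 3.3 of \cite{Mik14} has a positive answer in every dimension.

\begin{thm}\label{thm:exist}
Let $C$ be an $M$-curve and $n\ge1$. For every sufficiently large $d$, and for every $d\ge1$ if $C=\CP^1$, there is a Harnack variety whose closure in $\CP^{2n}$ has degree $d^n$ and normalisation $\Sym^nC$. Its amoeba has volume $2^{-n}(\pi d)^{2n}$.
\end{thm}

These varieties have the same degree, and the same invariant $\alpha$, as complete intersections of $n$ hypersurfaces of degree $d$. One may also read Mikhalkin's problem as a question about such complete intersections. Call $X\subset\CP^{2n}$ \emph{torically non-singular} if it is non-singular and transverse to all torus orbits. For these varieties the answer is negative, in analogy with \cite{BMRS}.

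\begin{thm}\label{thm:no}
Let $n\ge2$, and let $X\subset\CP^{2n}$ be a connected torically non-singular variety of dimension $n$ with $H^1(X,\cO_X)=0$, for instance a torically non-singular complete intersection. If $X\cap T$ is multiHarnack, then $X$ is a linear space.
\end{thm}

We now compare these statements with earlier work. Generic linear spaces and products of simple Harnack curves are known to be multiHarnack, and amoebas of real linear spaces were studied by Nisse and Passare \cite{NP}. Nisse \cite{Nis26} relates the multiHarnack condition to varieties of maximal amoeba volume. The recent preprint \cite{Sur26} studies real surfaces with amoebas of maximal volume, with Hadamard products among its tools, and takes up Mikhalkin's problem for complete intersections. We claim no priority for existence statements when $n=2$.

For $n=1$, our rational examples are the genus zero Harnack curves of Kenyon and Okounkov \cite{KO06}. Lemma \ref{lem:zeros} below shows that the logarithmic forms of a convex $\varphi$ form a vastly real linear system in the sense of Kummer and Sinn \cite{KS20}, a notion which extends the maximally writhed links of \cite{MO17}. Total reality of the Gau{\ss} map alone is weaker than convexity, already for $n=1$ \cite{Lan15}.

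We do not classify all multiHarnack varieties. Theorem \ref{thm:char} concerns symmetric powers of real curves only, and Theorem \ref{thm:no} says nothing about complete intersections that are singular or not transverse to the toric boundary.

\section{Properties of the logarithmic Gau{\ss} map}

For $u\in\C^{2n}$ put $\omega_u=\sum u_j\,dz_j/z_j$. This form has residue $\langle u,v_a\rangle$ at a puncture $a$, and it is non-zero if $u\ne0$. For an effective divisor $E$ on $C^\circ$, let $\langle E\rangle\subset\C^{2n}$ be the annihilator of the space of those $u$ for which $\omega_u$ vanishes on $E$. As for the Abel map, the image of $d_D\log\varphi_n$ is $\langle D\rangle$.

The spaces $\langle p\rangle$, $p\in C^\circ$, span $\C^{2n}$. Hence $2n$ general ones are independent, $\dim V=n$, and $\delta$ is dominant.

\begin{lem}\label{lem:zeros}
If $\varphi$ is convex, then $\langle D+\bar D\rangle=\C^{2n}$ for every $D\in\Sym^nC^\circ$.
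\end{lem}

\begin{proof}
Otherwise $\omega_u$ vanishes on $D+\bar D$ for some $u\ne0$, which we may take real. Let $k$ be the number of poles of $\omega_u$, so that it has $k+2g-2$ zeros.

The poles cut $O$ into $k$ arcs. At least $k-2n$ of these arcs have residues of the same sign at their two ends, and each such arc contains a zero of odd order. On each of the other $g$ components of $\R C$, the form $\omega_u$ is the differential of $\langle u,\Log\varphi\rangle$, so it has at least two zeros of odd order.

The divisor $D+\bar D$ has degree $2n$ and has even multiplicity at every real point. So $\omega_u$ has at least $(k-2n+2g)+2n$ zeros counted with multiplicity, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}(a)]
By Lemma \ref{lem:zeros}, $\dim\langle E\rangle=\deg E$ for every effective $E\le D+\bar D$. Thus $\varphi_n$ is an immersion, and
$$\langle D\rangle\cap\langle\bar D\rangle=\langle\gcd(D,\bar D)\rangle .$$
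In particular, $\langle D\rangle$ is real only if $D=\bar D$.

If $D\ne\bar D$, every real vector of $\langle D\rangle$ lies in some $\langle E\rangle$ with $\deg E\le n-1$. These spaces sweep out a subset of $\CP^{2n-1}$ of dimension at most $2n-3$. Hence $\tau$ is almost totally real. It is dominant because the $n$-secant spaces of a non-degenerate curve in $\CP^{2n-1}$ fill that space.

Finally, a general $\langle D\rangle$ meets a fixed subspace of dimension $k$ in dimension $\max(0,k-n)$. For complementary subspaces of dimensions $k$ and $2n-k$, with $0<k<2n$, these dimensions add up to $|k-n|<n$. So $V$ is not a product.
\end{proof}

\section{Harnack varieties}

For $x\in\R^N$, let $\var^-(x)$ be the number of sign changes of $x$ with zeros discarded. Let $\var^+(x)$ be the largest number of sign changes obtained by assigning signs to the zeros. The next lemma is in the spirit of the Sturm--Hurwitz theorem. Its proof uses the Borsuk--Ulam theorem in the manner of Hobby and Rice \cite{HR65}.

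\begin{lem}\label{lem:sturm}
Let $U,W\subset\R^N$ be orthogonal subspaces. If $\var^-\le k$ on $U\setminus0$ and $\var^+\le k$ on $W\setminus0$, then $\dim U+\dim W\le k+1$.
\end{lem}

\begin{proof}
Put $Kx(t)=\sum_ax_ae^{-(t-a)^2/\varepsilon}$. By Descartes' rule for exponential sums, $Kx$ has at most $\var^-(x)$ real zeros when $x\ne0$. Up to a positive factor, $\int Kx\,Ky$ equals $\langle x,Gy\rangle$, where the matrix $G$ tends to the identity as $\varepsilon\to0$. The condition $\var^+\le k$ is open. So for small $\varepsilon$ it holds on $\tilde W\setminus0$, where $\tilde W=G^{-1}W$. The spaces $KU$ and $K\tilde W$ are orthogonal in $L^2(\R)$.

For $(x,y)\in U\oplus\tilde W$, put $h=\|x\|\sgn Kx-\|y\|\sgn Ky$. The map
$$(x,y)\mapsto\Big(\int h(t)\,t^je^{-t^2}dt\Big)_{0\le j\le k}$$
is odd and continuous. If $\dim U+\dim W>k+1$, it vanishes at some $(x,y)\ne0$ by the Borsuk--Ulam theorem. Suppose that $\|x\|\ge\|y\|$, the other case being symmetric. There is a non-zero polynomial $p$ of degree at most $k$ with $p\,Kx\ge0$. Then $ph\ge0$ almost everywhere, so $h=0$ almost everywhere. Thus $Kx$ and $Ky$ are non-zero and have the same sign, which contradicts their orthogonality.
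\end{proof}

\begin{prop}\label{prop:inj}
If $\varphi$ is convex, then $L$ is injective.
\end{prop}

\begin{proof}
Let $C_+$ be the closure of one half of $C\setminus\R C$. It is a planar surface, and we identify $\Sigma$ with $C_+\cap C^\circ$. Suppose that $L(D)=L(D')$ with $D\ne D'$ in $\Sym^n\Sigma$. Then
$$E=(D+\bar D)-(D'+\bar D')$$
is a non-zero real divisor of degree zero on $C$, with even multiplicities at real points.

Let $f$ be a real function on $C$, harmonic away from $E$, which behaves like $m\log|t|$ at each point of multiplicity $m$ in $E$. It is invariant under conjugation. The symmetry of Green's function gives
$$\sum_af(a)\,v_a=2\big(L(D)-L(D')\big)=0 .$$
So the vectors $\mathbf f=(f(a_k))_k$ and $\mathbf1=(1,\dots,1)$ are both orthogonal to the $2n$-dimensional space
$$U=\big\{(\langle u,v_{a_k}\rangle)_k:u\in\R^{2n}\big\}.$$

\smallskip
\emph{Claim: for each $c\in\R$, the function $f-c$ has at most $2n$ zeros on $O$, counted with multiplicity.}

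The form $\eta=2\partial f$ has integer residues and purely imaginary periods. It is real along $\R C$, where its residues are even. So its periods along the components of $\R C$, deformed to avoid the poles, lie in $2\pi i\Z$. Since $C_+$ is planar, $F=\exp\int\eta$ is a single-valued meromorphic function near $C_+$. Its argument is constant on each component of $\R C$. We normalise $F$ so that $|F|=e^f$ and $F\ge0$ on $O$.

Each boundary circle of $C_+$ is mapped into a ray from $0$ to $\infty$, in which it is null-homologous. Therefore all values off these rays have the same number of preimages in $C_+$. We compute this number near $\infty$. An interior pole of order $m$ contributes $m$, and so does a boundary pole of order $2m$. The number is thus at most $n$.

Now let $F-e^c$ have a zero of order $\mu$ on $O$. By the reflection principle, the two equations $F=e^c\pm i\varepsilon$ have together $\mu$ nearby solutions in $C_+$. The sum of all the orders $\mu$ is therefore at most $2n$, which proves the claim.

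\smallskip
On $O$, the function $F/(1+F)-e^c/(1+e^c)$ is analytic and has the same zeros and signs as $f-c$. A small analytic perturbation can give it any prescribed signs at those punctures where it vanishes, without increasing its number of zeros. Hence $\var^+(\mathbf f-c\mathbf1)\le2n$ for all $c$. Since $N\ge2n+1$, the claim also shows that $\mathbf f$ is not constant. Lemma \ref{lem:sturm}, applied to $U$ and the span of $\mathbf f$ and $\mathbf1$, gives $2n+2\le2n+1$, a contradiction.
\end{proof}

The converse rests on an intersection number in $\Sym^n\Sigma$. No assumption on the type of $C$, or on the reality of the punctures, is made here.

\begin{prop}\label{prop:conv}
If $\delta$ is almost totally real, then $\varphi$ is convex.
\end{prop}

\begin{proof}
Let $\ell:\Sigma\to\R^{2n}$ be induced by $\Log\circ\varphi$, and let $\Sigma'$ be the interior of $\Sigma$. Form a compact surface $\hat\Sigma$ from $C/\conj$ in two steps: remove a small disc around each pair of non-real punctures, and cap with a disc each component of $\R C$ that carries no puncture. If $\hat\Sigma$ has $m$ boundary circles, then $\chi(\hat\Sigma)=2-h-m$, where $h\ge0$, and $h=0$ exactly when $C/\conj$ is planar.

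Call $u\in\R^{2n}$ generic if $\langle u,v_a\rangle\ne0$ for all punctures $a$. For such $u$, the function $\langle u,\ell\rangle$ tends to $+\infty$ or to $-\infty$ at each puncture. This gives each puncture a sign, and both signs occur. Let $s(u)$ be the total number of cyclic sign changes on the $m$ circles. We first prove that
\begin{equation}\label{eq:rank}
\tfrac12s(u)+h+m-2\le n-1 .
\end{equation}

Cut the boundary of $\hat\Sigma$ between consecutive punctures of opposite signs. This decomposes it as $\partial_+\cup\partial_-$. By Lefschetz duality, the intersection pairing between $H_1(\hat\Sigma,\partial_+;\Z/2\Z)$ and $H_1(\hat\Sigma,\partial_-;\Z/2\Z)$ is perfect. Both spaces have dimension $\chi(\partial_+)-\chi(\hat\Sigma)$, which is the left side of \eqref{eq:rank}.

Suppose that \eqref{eq:rank} fails. Then there are immersed $1$-manifolds $A_1,\dots,A_n$ and $B_1,\dots,B_n$ in $\Sigma'$ with $A_i\cdot B_j$ odd exactly when $i=j$. Each is a finite union of loops and open arcs. The arcs of the $A_i$ end at positive punctures, and those of the $B_j$ at negative ones. Let $\Phi$ be the restriction to $\prod A_i\times\prod B_j$ of
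$$\Psi:(\Sigma')^{2n}\to\R^{2n},\qquad \Psi(p,q)=\sum\ell(p_i)-\sum\ell(q_j).$$
The function $\langle u,\Phi\rangle$ is proper and bounded below. So $\Phi$ is proper and not surjective, and its degree modulo $2$ is zero.

At a critical point of $\Psi$, all the $p_i$ and $q_j$ are zeros of a single form $\omega_w$ with $w$ real and non-zero. The critical set of $\Psi$ thus has dimension at most $2n-1$, inside a manifold of dimension $4n$. We perturb the $2n$ curves independently, with compact support. By transversality, we may assume that the curves are in general position, that their product avoids the critical set near $\Psi^{-1}(0)$, and that $0$ is a regular value of $\Phi$. Then $\Phi^{-1}(0)$ has an even number of points.

The zeros of $\Phi$ for which $(q_j)$ is a permutation of $(p_i)$ are counted by the permanent of the matrix $(\#A_i\cap B_j)$, which is odd. Hence there is a non-degenerate zero $(p,q)$ with $\sum p_i\ne\sum q_j$ in $\Sym^n\Sigma$.

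The columns of $d\Phi$ at this zero form a basis of $\R^{2n}$. The column attached to a point of $\Sigma'$ lies in $\langle r\rangle+\langle\bar r\rangle$, where $r$ and $\bar r$ are the two lifts of that point to $C$. By multilinearity of the determinant, the $p_i$ and $q_j$ have lifts whose $2n$ lines $\langle r\rangle$ are independent. These lifts define divisors $D$ and $D'$ with three properties: $\delta$ is a local biholomorphism at $(D,D')$, the point $\delta(D,D')$ lies in the unit torus, and $D'\ne\bar D$. All nearby points of the unit torus then have a non-real preimage. This contradiction proves \eqref{eq:rank}.

Now list the punctures modulo conjugation, circle by circle. The sequences $(\langle u,v_a\rangle)_a$ form a space of dimension $2n$, orthogonal to a vector with positive entries. By Lemma \ref{lem:sturm} with $k=2n-1$, one of them has at least $2n$ sign changes, and we may take the corresponding $u$ generic. At most $m-1$ of these changes occur between two circles, so $s(u)\ge2n-m+1$. Inequality \eqref{eq:rank} then gives $h+(m-1)/2\le0$.

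Thus $h=0$, so $C$ is an $M$-curve. Moreover $m=1$, and the unique circle carries punctures of both signs, so it is a component of $\R C$. Finally, \eqref{eq:rank} now reads $s(u)\le2n$ for generic $u$. The bound for arbitrary $u$ follows by perturbation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Propositions \ref{prop:inj} and \ref{prop:conv} give (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(i).

Assume (ii), and let $\delta(D,D')$ lie in the unit torus. Then $D$ and $D'$ have the same image in $\Sym^n\Sigma$. So either $D'=\bar D$, or $D$ and $D'$ have a common point. In the second case that point cancels, and $\delta(D,D')$ lies in a fixed subvariety of dimension at most $2n-2$. This proves (iii).

Let $M$ be the integral of $|(\Log\circ\varphi_n)^*\vol|$ over $\Sym^nC^\circ$. Then
$$2^n\vol(\cA)\le M\le\pi^{2n}\deg\delta .$$
The first inequality is an equality when (ii) holds. As in \eqref{eq:multi}, the second is an equality exactly when (iii) holds. This gives the stated bound, and shows that (iv) is equivalent to the other three conditions.
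\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prop}(b) and (c)]
A general $D$ consists of non-real points with distinct images in $\Sigma$. If $\varphi_n(D')=\varphi_n(D)$, then by injectivity of $L$ the divisor $D'$ is obtained from $D$ by conjugating some of its points. The product of the values of $\varphi$ at these points must then be real. For general $D$ this forces $D'=D$. So $\varphi_n$ is birational onto $V$, we have $\deg\delta=\alpha(V)$, and $V$ is multiHarnack.

If $\varphi_n$ is proper, then $L$ is a proper injection with image $\cA$. The surface $\Sigma$ is a sphere with $g+1$ holes, with $N$ points removed from one boundary circle. This proves (b).

Write $\log z_j=x_j+iy_j$, and put
$$b=\sum_{j<k}\Big(\int_\Sigma dx_j\wedge dx_k\Big)e_j\wedge e_k .$$
The integrals converge, since their integrands are $O(1/|t|)$ at the punctures. By Lemma \ref{lem:zeros}, the Jacobian of $L$ does not vanish on the connected set of $n$-tuples of distinct interior points of $\Sigma$. Expanding $L^*\vol$ on $\Sigma^n$ and using the injectivity of $L$, we obtain
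$$\vol(\cA)=\Big|\int_{\Sym^n\Sigma}L^*\vol\Big|=|\Pf(b)|,$$
where $b^n/n!=\Pf(b)\,e_1\wedge\dots\wedge e_{2n}$.

On a curve we have $dx_j\wedge dx_k=dy_j\wedge dy_k$. The function $y=(y_j)$ has a single-valued branch on $\Sigma$, which is locally constant on the boundary. At the puncture $a$ it jumps by $\pm\pi v_a$, with the same sign for all punctures. Stokes' formula gives
$$b=\pm\frac{\pi^2}{2}\sum_kP_{k-1}\wedge P_k,\qquad P_0=P_N=0 .$$

An affine function changes sign at most $2n$ times along the closed polygon $P_0P_1\cdots P_N$, because its increments do. For a closed polygon spanning $\R^{2n}$ with this property, Schoenberg's formula for the volume of the convex hull \cite{Sch54} reads
$$\Vol(\Delta)=\Big|\Pf\Big(\sum_kP_{k-1}\wedge P_k\Big)\Big| .$$
For vertices in general position, the right side is the sum of the signed volumes of the cones over the facets of $\Delta$, as listed by Gale's evenness condition. Hence $\vol(\cA)=2^{-n}\pi^{2n}\Vol(\Delta)$, and Theorem \ref{thm:char}(iv) gives $\alpha(V)=\Vol(\Delta)$.
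\end{proof}

\section{Torically non-singular projective varieties}

In this section we prove Theorem \ref{thm:no}. Let $X'$ be the conjugate of $X$. We use homogeneous coordinates $x_0,\dots,x_{2n}$ on $X$ and $y_0,\dots,y_{2n}$ on $X'$, and we write $\delta$ for $\delta_{X\cap T}$. For a set of indices $I$, put $X_I=X\cap\{x_i=0,\ i\in I\}$, and define $X'_I$ likewise. The variety $X_I$ is non-singular and connected if $|I|<n$, finite and non-empty if $|I|=n$, and empty if $|I|>n$.

Put $B_i=X_i\times X'_i$. This variety is irreducible because $n\ge2$, and its real points $(x,\bar x)$ are Zariski dense. Let $R\subset X\times X'$ be the zero divisor of the determinant of
$$d\log\delta:T_X(-\log)\oplus T_{X'}(-\log)\to\C^{2n}.$$
At a point of $X_I$ with $|I|=n$, the logarithmic tangent space is spanned by the rays of the fan of $\CP^{2n}$ indexed by $I$. Any $2n$ of these rays are independent. So the determinant is not identically zero.

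We say that a divisor is \emph{contracted} if $\delta$ lowers its dimension. We will use the following form of the principle behind \cite{BMRS}, see \cite[Theorem 2.19]{KS15}: \emph{if $\delta$ is ramified along a prime divisor with Zariski dense real points, then this divisor is contracted}. Indeed, otherwise $\delta$ has the form $(w,t)\mapsto(w,\pm t^k)$ with $k\ge2$, in real coordinates at a general real point of the divisor. It then has non-real preimages over an open set of real points.

\begin{lem}\label{lem:R0}
The divisor $R$ has multiplicity one along each $B_i$. Its component through $B_i$ is real, meets $T\times T$, and is contracted.
\end{lem}

\begin{proof}
The determinant vanishes on $B_i$, since both logarithmic tangent spaces contain the $i$-th ray. Let $\mu\ge1$ be its multiplicity along $B_i$. Blow up $B_i$, and use the local coordinates $y_i$ and $\lambda=x_i/y_i$. The map $\delta$ is regular at a general point of the exceptional divisor $E$, and its Jacobian vanishes to order $\mu-1$ along $E$.

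The restriction of $\delta$ to $E$ is the product of $\lambda$ and the quotient map $(x,y)\mapsto x/y$ on $B_i$. The latter has rank $2n-2$, as one sees near $X_I\times X'_J$ with $|I|=|J|=n$ and $I\cap J=\{i\}$. So $E$ is not contracted. Its real points are Zariski dense, hence $\mu=1$.

Exactly one component of $R$ therefore contains $B_i$. It is real, and it is non-singular at a general real point of $B_i$, so its real points are Zariski dense. It is neither $X_i\times X'$ nor $X\times X'_i$, since the real structure exchanges these two divisors. So it meets $T\times T$, and it is contracted.
\end{proof}

Let $R_0$ be the component of $R$ through $B_0$.

\begin{lem}\label{lem:fibre}
The divisor $R_0$ contains every $B_i$. If $|I|=n$ and $x^0\in X_I$, then $R_0$ cuts the divisor $\sum_{i\in I}X'_i$ on $\{x^0\}\times X'$.
\end{lem}

\begin{proof}
Let $(x^0,y^0)\in R_0$. Choose $b\notin I$ with $y^0_b\ne0$, and work in the chart $x_b=y_b=1$. We claim that there is $\varepsilon>0$ such that
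\begin{equation}\label{eq:bound}
\max_{i\in I}|x_i/y_i|\ge\varepsilon\qquad\text{on $R_0\cap(T\times T)$ near $(x^0,y^0)$.}
\end{equation}
Otherwise there are points $(x^k,y^k)\to(x^0,y^0)$ of $R_0\cap(T\times T)$ whose images $\theta^k$ satisfy $\theta^k_i\to0$ for all $i\in I$. For $j\notin I$, the numbers $1/\theta^k_j$ tend to $y^0_j/x^0_j$.

Since $R_0$ is contracted, $(x^k,y^k)$ lies on a complete curve in $X\times X'$ along which $x=\theta^ky$. For large $k$, this curve meets any given small sphere centred at $(x^0,y^0)$. A limit $(x,y)$ of such intersection points has $x\in X_I$, hence $x=x^0$, and then $y_j=y^0_j$ for all $j\notin I$. Only finitely many points $y\in X'$ satisfy these equations, because the projection of $X'$ to the $n+1$ coordinates outside $I$ is a finite morphism. For a small enough sphere this is a contradiction, which proves \eqref{eq:bound}.

By \eqref{eq:bound}, we have $y^0_i=0$ for some $i\in I$. So $R_0$ cuts a divisor $\sum_{i\in I}m_iX'_i$ on $\{x^0\}\times X'$. Suppose that $m_i\ge1$, and take $y^0$ general in $X'_i$. Near $(x^0,y^0)$, the divisor $R_0$ is given by a Weierstrass polynomial of degree $m_i$ in $y_i$. By \eqref{eq:bound}, its roots are $O(|x_i|)$. So $R_0$ has multiplicity at least $m_i$ along $B_i$, and $m_i=1$ by Lemma \ref{lem:R0}.

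Thus $m_i=1$ if $B_i\subset R_0$, and $m_i=0$ otherwise. The degree of $\sum_{i\in I}m_iX'_i$ does not depend on $I$, so all the $m_i$ are equal. Finally, $m_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Since $H^1(X,\cO_X)=0$, every line bundle on $X\times X'$ is an exterior product. By Lemma \ref{lem:fibre} and its conjugate, $R_0$ is the zero divisor of a section $F$ of $\cO(n)\boxtimes\cO(n)$.

Partition the indices as $I\sqcup J\sqcup\{a,b,c\}$ with $|I|=|J|=n-1$. Consider the connected curves $Y=X_I$ and $Y'=X'_J$. As $F$ vanishes on all the $B_i$, its restriction to $Y\times Y'$ has the form
$$G\cdot\prod_{i\in I}y_i\prod_{j\in J}x_j,\qquad G\in H^0(Y,\cO(1))\otimes H^0(Y',\cO(1)).$$
By Lemma \ref{lem:fibre}, $G(x^0,\cdot)$ is a non-zero multiple of $y_a$ whenever $x^0\in Y$ and $x^0_a=0$. A section of $\cO(1)$ on $Y$ that vanishes at all these points is a multiple of $x_a$. Hence
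$$G=x_a\otimes\kappa+\kappa'\otimes y_a$$
for some sections $\kappa$ and $\kappa'$. The same holds with $b$ or $c$ in place of $a$.

Suppose that $G$ has rank one. Then for each index $e\in\{a,b,c\}$, either its left factor is proportional to $x_e$, or its right factor is proportional to $y_e$. So two of the three coordinates are proportional on $Y$ or on $Y'$. This is impossible, as their zero sets are non-empty and disjoint.

Therefore $G$ has rank two, and the plane spanned by its left factors contains $x_a$, $x_b$ and $x_c$. Keep $I$, $a$ and $b$ fixed, and let $c$ vary. We find that on $Y$ every coordinate is a linear combination of $x_a$ and $x_b$. So $Y$ is a line, and $\deg X=\deg Y=1$.
\end{proof}

\section{Examples of Harnack varieties}

Let $v_1,\dots,v_N\in\Z^{2n}$ be non-zero vectors that span $\R^{2n}$, have sum zero, and satisfy the sign condition in the definition of convexity. For any real numbers $a_1<\dots<a_N$, the map
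$$\varphi(t)=\prod_k(t-a_k)^{v_k}$$
is convex. So every such sequence is realised by a rational Harnack variety. Such sequences exist for every $N\ge2n+1$: evaluate at $1,\dots,N$ an integral basis of the space of polynomials $p$ of degree at most $2n$ with $p(1)+\dots+p(N)=0$. We finish with the projective examples.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Choose a component $O$ of $\R C$, a point $o\in O$, and disjoint arcs $I_0,\dots,I_{2n}$ lying on $O$ in this order. The Abel map based at $o$ sends $O$ to the identity component $J$ of the real Jacobian, which is a compact connected group. The sums of $g$ points of an arc $I_i$ cover a non-empty open subset of $J$. Hence, for all large $d$, the sums of $d$ points of $I_i$ cover $J$. (This is the idea behind Scheiderer's totally real divisors \cite{Sch00}.) For $g=0$, any $d\ge1$ will do.

We thus obtain real sections $f_0,\dots,f_{2n}$ of $\cO(d\,o)$ such that all zeros of $f_i$ lie in $I_i$. Put $\varphi=(f_1/f_0,\dots,f_{2n}/f_0)$. The vectors $v_a$ with $a\in I_i$ are positive multiples of the $i$-th ray of the fan of $\CP^{2n}$. They form $2n+1$ consecutive blocks, so $\varphi$ is convex. The polytope $\Delta$ is $d$ times a unimodular simplex, and $\Vol(\Delta)=d^{2n}$.

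A divisor of degree $n$ meets at most $n$ of the arcs. So $\varphi_n$ extends to a morphism $\Sym^nC\to\CP^{2n}$, under which the preimage of $T$ is $\Sym^nC^\circ$. In particular, $\varphi_n$ is proper. The hyperplane class pulls back, numerically, to $d$ times the ample class $p+\Sym^{n-1}C$, whose top self-intersection is $1$. The morphism is therefore finite, and it is birational onto its image by Theorem \ref{thm:prop}(b). So the image has degree $d^n$ and normalisation $\Sym^nC$. Theorem \ref{thm:prop}(c) gives the volume of its amoeba.
\end{proof}

For $C=\CP^1$ the construction is completely explicit. Take real polynomials $f_0,\dots,f_{2n}$ of degree $d$ whose roots lie in $2n+1$ disjoint real intervals, one interval for each polynomial. The Harnack variety is parametrised by the resultants
$$h\longmapsto\big[\operatorname{Res}(f_0,h):\dots:\operatorname{Res}(f_{2n},h)\big],$$
where $h$ runs over the binary forms of degree $n$. For $n=1$ this is a rational Harnack curve of degree $d$, and for $d=1$ it is a linear space.

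\begin{thebibliography}{BMRS}

\bibitem[BMRS]{BMRS} E.~Brugall\'e, G.~Mikhalkin, J.-J.~Risler and K.~Shaw. Non-existence of torically maximal hypersurfaces. arXiv:1506.02813.

\bibitem[HR65]{HR65} C.~R.~Hobby and J.~R.~Rice. A moment problem in $L_1$ approximation. \emph{Proc. Amer. Math. Soc.}, 16:665--670, 1965.

\bibitem[KO06]{KO06} R.~Kenyon and A.~Okounkov. Planar dimers and Harnack curves. \emph{Duke Math. J.}, 131:499--524, 2006.

\bibitem[KS15]{KS15} M.~Kummer and E.~Shamovich. Real fibered morphisms and Ulrich sheaves. arXiv:1507.06760.

\bibitem[KS20]{KS20} M.~Kummer and R.~Sinn. Hyperbolic secant varieties of $M$-curves. arXiv:2002.00486.

\bibitem[Lan15]{Lan15} L.~Lang. A generalisation of simple Harnack curves. arXiv:1504.07256.

\bibitem[Mik00]{Mik00} G.~Mikhalkin. Real algebraic curves, the moment map and amoebas. \emph{Ann. of Math. (2)}, 151:309--326, 2000.

\bibitem[Mik14]{Mik14} G.~Mikhalkin. Amoebas of half-dimensional varieties. arXiv:1412.4658.

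\bibitem[MO17]{MO17} G.~Mikhalkin and S.~Orevkov. Maximally writhed real algebraic links. arXiv:1710.00013.

\bibitem[MR01]{MR01} G.~Mikhalkin and H.~Rullg{\aa}rd. Amoebas of maximal area. \emph{Internat. Math. Res. Notices}, (9):441--451, 2001.

\bibitem[Nis26]{Nis26} M.~Nisse. The topology of the amoeba map and maximal volume. arXiv:2611.02496.

\bibitem[NP12]{NP} M.~Nisse and M.~Passare. Amoebas and coamoebas of linear spaces. arXiv:1205.2808.

\bibitem[PR11]{PR11} M.~Passare and J.-J.~Risler. On the curvature of the real amoeba. In \emph{Proceedings of the G\"okova Geometry-Topology Conference 2010}, pages 129--134, 2011.

\bibitem[Sch00]{Sch00} C.~Scheiderer. Sums of squares of regular functions on real algebraic varieties. \emph{Trans. Amer. Math. Soc.}, 352:1039--1069, 2000.

\bibitem[Sch54]{Sch54} I.~J.~Schoenberg. An isoperimetric inequality for closed curves convex in even-dimensional Euclidean spaces. \emph{Acta Math.}, 91:143--164, 1954.

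\bibitem[Sur26]{Sur26} Real surfaces with amoebas of maximal volume. Preprint, arXiv:2612.08825, 2026.

\end{thebibliography}
\end{document}
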